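\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[$\varepsilon$-regularity on arbitrary K\"ahler manifolds]
{$\varepsilon$-regularity for line bundle mean curvature flow on arbitrary K\"ahler manifolds}
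\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Yamamoto proved an $\varepsilon$-regularity theorem for the line bundle mean curvature flow
under three assumptions: the K\"ahler metric is semi-flat, the flow is graphical, and its curvature is uniformly bounded.
We extend their Gaussian density to arbitrary flows, remove the first two assumptions,
and reduce the third to a bound on second derivatives at a single point.
Under a gradient bound, the density at one point, one time and one scale is already sufficient.
We also prove a version that involves only the curvature of the line bundle.
Examples show that the one-point bound cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The line bundle mean curvature flow of Jacob and Yau \cite{JY} is a parabolic equation
whose stationary points are the deformed Hermitian Yang--Mills metrics.
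Han and Yamamoto \cite{HY} proved for it an analogue of White's local regularity theorem \cite{White}.
Their theorem applies to solutions with bounded curvature that depend on only half of the real coordinates.
In this paper we prove $\varepsilon$-regularity theorems that need neither this symmetry nor a uniform curvature bound.
We state the results first and discuss earlier work in Section \ref{sec:background}.

\subsection{Basic notions}
Let $(X,g)$ be a K\"ahler manifold of complex dimension $n$.
Throughout, $U\subset X$ is a coordinate domain, identified with a bounded open subset of $\C^n=\R^{2n}$.
We write the K\"ahler form as $\omega=(\sqrt{-1}/2)g_{\bar kj}dz^j\wedge d\bar z^k$
and require that $(g_{\bar kj})$ extend to a smooth positive definite matrix function near $\overline U$.

Let $L\to X$ be a holomorphic line bundle, $h=\{h_t\}_{t\in[0,T)}$ a smooth family of Hermitian metrics on $L$,
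and $e$ a \emph{frame}, that is, a nowhere vanishing holomorphic section over $U$.
On $V:=U\times[0,T)$ put
\[
\phi:=-\log h(\bar e,e),\qquad F=F_\phi:=(\partial_j\partial_{\bar k}\phi),\qquad
\theta(g,F):=\sum_{j=1}^n\arctan\lambda_j,
\]
where $\lambda_j$ are the eigenvalues of $g^{-1}F$.
The family $h$ is a \emph{line bundle mean curvature flow} if, in every chart and frame,
\begin{equation}\label{flow}
\partial_t\phi=\theta(g,F)-\hat\theta
\end{equation}
for a fixed constant $\hat\theta$.
The volume density of $h$ is $|\zeta|:=\prod_j(1+\lambda_j^2)^{1/2}$, and its induced metric is $\eta:=g+Fg^{-1}F$.

We denote by $D$ the derivative in the real coordinates.
Balls in $U$ are Euclidean, and matrices carry the operator norm.
For $Q=(p,T')$, $r>0$ and an integer $\ell\ge3$, put
\[
P_r(Q):=B(p,r)\times(T'-r^2,T'],\qquad
[\phi]_{\ell,r}:=\sum_{3\le j+2k\le\ell}r^{j+2k-2}|D^j\partial_t^k\phi| .
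\]

\subsection{Key quantities}
For $p\in\overline U$ let $|w|_p^2:=g_{\bar kj}(p)w^j\bar w^k$, and use the same symbol for the dual norm on real covectors.
We give $\R^{2n}\times\R^{2n}$ the Euclidean norm
\[
|(w,\xi)|_p^2:=4|w|_p^2+\tfrac14|\xi|_p^2 .
\]
The constants are chosen to agree with the normalization of \cite{HY}.

\begin{definition}\label{def:density}
Let $\Gamma_t:=\{(z,D\phi(z,t))\mid z\in U\}$.
For $Q=(p,T')$ and $t\in[0,T)$ with $\tau:=T'-t>0$, the \emph{Gaussian density} of $h$ in the frame $e$ is
\begin{equation}\label{Theta}
\Theta(h,Q,t):=\sup_{\xi\in\R^{2n}}\int_{\Gamma_t}\frac{1}{(4\pi\tau)^{n}}
\exp\Bigl(-\frac{|Z-(p,\xi)|_p^2}{4\tau}\Bigr)\,d\mathcal H^{2n}(Z),
\end{equation}
where area is measured with $|\cdot|_p$.
\end{definition}

We recall the setting of \cite{HY}. There $U=B\times B'$ is a product of balls in the variables $x$ and $y$, where $z=x+\sqrt{-1}y$.
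The metric is \emph{semi-flat} if $(g_{\bar kj})$ is real and independent of $y$,
and $h$ is \emph{graphical} if $\phi$ is independent of $y$.
After integration in $y$, the density of Han and Yamamoto is
\begin{equation}\label{HYdensity}
\bar\Theta(h,Q,t)=\frac{2^n}{\sqrt{\det g(p)}}\int_B\frac{\tilde f(|\mathcal P|_x)}{(4\pi\tau)^{n/2}}
\exp\Bigl(-\frac{|\mathcal P|_x^2}{4\tau}\Bigr)|\zeta|\det g\,dx .
\end{equation}
Here $\mathcal P=(x-\operatorname{Re}p,\,D_x\phi(x,t)-D_x\phi(Q))$, and $\tilde f$ is a fixed cut-off function with values in $[0,1]$, equal to $1$ near $0$.
If $g$ is constant, then apart from the cut-offs \eqref{HYdensity} is the integral in \eqref{Theta} with $\xi=D\phi(Q)$.
That choice of $\xi$ comes from a monotonicity formula. We have no such formula for general flows, and we take the supremum instead.

Our second quantity does not involve a frame.
Put $\ch F:=\exp((\sqrt{-1}/2)F_{\bar kj}dz^j\wedge d\bar z^k)$.
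Up to normalization this is the Chern character form, and its length with respect to $g$ is $|\zeta|$.

\begin{definition}
A \emph{cube} is a set $S=S_s(Q):=(p+[-s/2,s/2]^{2n})\times[T'-s^2,T']$, where $Q=(p,T')$.
The \emph{volume ratio} of $h$ on a cube $S\subset V$ is
\[
\Xi(h,S):=\int_S|\ch F|_p\Bigm/\Bigl|\int_S\ch F\Bigr|_p\ \ge 1 .
\]
The integrals are taken coefficientwise with respect to Lebesgue measure.
\end{definition}

\subsection{The main theorem}
In the next three theorems we fix $(X,g)$, $U$, a number $A>0$ and an integer $\ell\ge3$.
The constants depend only on these data.
The line bundle $L$, the line bundle mean curvature flow $h$ and the frame $e$ are arbitrary.

\begin{theorem}\label{main}
There are $\varepsilon,c,C>0$ for which the following holds.
Let $Q=(p,T')$ and $P_r(Q)\subset V$. Suppose that $|D^2\phi(Q)|\le A$ and that one of the following conditions is satisfied.
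\begin{itemize}
\item[(a)] $\Theta(h,Q',t)\le1+\varepsilon$ for all $Q'=(p',t')\in P_r(Q)$ and $t\in(T'-r^2,t')$.
\item[(b)] On $U$, the metric $g$ is semi-flat and $h$ is graphical, and $\bar\Theta(h,Q,t)\le1+\varepsilon$ for all $t\in(T'-r^2,T')$.
\end{itemize}
Then
\[
|D^2\phi|\le A+1\quad\text{and}\quad[\phi]_{\ell,r}\le C\qquad\text{on }P_{cr}(Q).
\]
\end{theorem}

\begin{remark}
For graphical flows $D_x^2\phi=4F$.
Theorem 1.4 of \cite{HY} assumes $\sup_V|F|\le A$, together with (b) at every $Q$ for $r$ the parabolic distance to the boundary.
It bounds a scale-invariant $C^{3,\alpha}$ quantity of $\phi$.
Theorem \ref{main} with $\ell=5$ recovers this bound.
Here the bound is understood modulo affine functions of $(x,t)$, which the hypotheses do not detect because $\hat\theta$ is arbitrary.
Case (b) is close to White's theorem, and we include it so that our statement contains that of \cite{HY}.
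The main new case is (a).
\end{remark}

If the gradient grows at most linearly at one time, a single value of the density is enough.

\begin{theorem}\label{onescale}
There is $\varepsilon>0$ for which the following holds.
Let $Q=(p,T')$ with $T'\le T$, let $t=T'-r^2\ge0$, and let $B(p,r/\varepsilon)\subset U$. Suppose that
\[
\Theta(h,Q,t)\le1+\varepsilon,\qquad |D\phi(z,t)-D\phi(p,t)|\le A(r+|z-p|)\quad\text{on }B(p,r/\varepsilon).
\]
Then $|D^2\phi|\le A+1$ and $[\phi]_{\ell,r}\le1$ on $B(p,r)\times[T'-r^2/2,T')$.
\end{theorem}

The third theorem is stated in terms of the curvature alone.

\begin{theorem}\label{intrinsic}
There are $\varepsilon,c,C>0$ for which the following holds.
Suppose that $P_r(Q)\subset V$, that $|F(Q)|\le A$, and that $\Xi(h,S)\le1+\varepsilon$ for every cube $S\subset P_r(Q)$. Then
\[
|F|\le A+1\quad\text{and}\quad\sum_{j+2k\le\ell}r^{j+2k}|D^j\partial_t^kF|\le C\qquad\text{on }P_{cr}(Q).
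\]
\end{theorem}

One might hope to dispense with $A$ altogether. Section \ref{sec:examples} shows that this is impossible in all three theorems, already for $n=1$.
It also shows that in Theorem \ref{intrinsic} the constant $\varepsilon$ must depend on $A$, and that small cubes cannot be left out.
We do not determine the best value of $\varepsilon$.

\subsection{The strategy of the proof}
In general $\Gamma_t$ does not move by mean curvature, and \eqref{flow} is neither concave nor uniformly parabolic.
The proof of Theorem \ref{main} has three ingredients.
\begin{itemize}
\item[(i)] We freeze the time and use $\Gamma_t$ as the initial datum of an auxiliary weak mean curvature flow.
Huisken's formula for that flow shows that $\Gamma_t$ is close to a plane when the density is close to $1$.
\item[(ii)] A solution of \eqref{flow} that is uniformly close to a quadratic polynomial at one time is smoothly close to one at later times.
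This uses the boundedness of $\theta$ and requires no curvature bound.
\item[(iii)] The plane in (i) could be vertical. To exclude this, we blow up at the first scale where the slope of the graph reaches $A+1$.
By (ii), the slope of the limit plane is also the limit of the slopes at $Q$, which are at most $A$.
\end{itemize}
Theorem \ref{intrinsic} is proved separately, by an excess decay argument.

\subsection{Organization of this paper}
Section \ref{sec:background} reviews earlier work.
Section \ref{sec:scaling} sets up the blow-up and proves (ii).
Section \ref{sec:mono} collects the facts on mean curvature flow that we need, and Section \ref{sec:shrinker} proves (i).
Theorems \ref{main} and \ref{onescale} are proved in Section \ref{sec:proof}, and Theorem \ref{intrinsic} in Section \ref{sec:intrinsic}.
Section \ref{sec:examples} contains the examples.

\section{Background}\label{sec:background}

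\subsection{The flow and the work of Han and Yamamoto}
Leung, Yau and Zaslow \cite{LYZ} showed that, in the semi-flat setting, deformed Hermitian Yang--Mills connections correspond to special Lagrangian sections of the mirror.
Jacob and Yau \cite{JY} introduced \eqref{flow} on general K\"ahler manifolds.
The flow has since been studied under the hypercritical phase condition by Takahashi \cite{Takahashi} and near a stationary solution by Han and Jin \cite{HJ}.
Chan and Jacob \cite{CJ} showed that it can become singular in finite time.

Han and Yamamoto \cite{HY} work in the setting of \cite{LYZ}.
They derive a version of Huisken's monotonicity formula \cite{Huisken}, prove a Liouville theorem for self-shrinkers,
and then follow the blow-up argument of White \cite{White}.
The symmetry enters in the monotonicity formula, and the curvature bound enters in the compactness of the blow-up sequence.
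For stationary points of the volume, a monotonicity formula of a different kind was found by Kawai \cite{Kawai}.
Bounded second derivatives do not by themselves make weak solutions regular:
Bhattacharya, Orriols and Skorobogatova \cite{BOS} constructed a solution of the special Lagrangian equation on $\R^5$ that is $C^{1,1}$ but not $C^2$.
We know of no earlier extension of the theorem of \cite{HY} beyond the semi-flat graphical case.

\subsection{Sources of the method}
Ingredient (ii) rests on the small perturbation theorem of Savin \cite{Savin}, in the parabolic form due to Y.~Wang \cite{Wang}.
L.~Chen \cite{Chen} used an auxiliary mean curvature flow to show that submanifolds with entropy close to $1$ are Reifenberg flat.
Proposition \ref{flat} is a local variant of his theorem. We prove it with Ilmanen's elliptic regularization \cite{Ilmanen} and a linking argument.
The supremum over $\xi$ in \eqref{Theta} is suggested by Gromov's Gaussian waist inequality \cite{Gromov}.
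The computation in Lemma \ref{shrinker} is that of Colding and Minicozzi \cite[Section 7]{CM}.
Finally, $\Xi-1$ is modelled on De Giorgi's excess.
For uniformly elliptic equations it is known that small mean oscillation of the Hessian gives regularity; see Huang \cite{Huang}.
Theorem \ref{intrinsic} has no uniform ellipticity, and its hypothesis does not bound the mean oscillation of $F$ where $F$ is large.

\section{Scaling invariance}\label{sec:scaling}

\subsection{Blow-up sequences}
\begin{lemma}\label{angle}
The function $\theta(g,F)$ is smooth, $|\theta|<n\pi/2$, and $\partial\theta/\partial F=\eta^{-1}>0$.
For $g$ in a compact set of positive matrices and arbitrary $F$, it is Lipschitz in $(g,F)$ with a uniform constant.
\end{lemma}

\begin{proof}
The function $\theta$ is a continuous branch of $\arg\det(g+\sqrt{-1}F)$. Hence
\[
d\theta=\operatorname{Im}\tr\bigl((g+\sqrt{-1}F)^{-1}(dg+\sqrt{-1}\,dF)\bigr).
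\]
The matrix $(g+\sqrt{-1}F)^{-1}$ has norm at most $|g^{-1}|$, and its Hermitian part is $\eta^{-1}$.
\end{proof}

Let $h_i$ be line bundle mean curvature flows with potentials $\phi_i$ on $U$ and constants $\hat\theta_i$.
Take points $Q_i=(p_i,T_i)$, covectors $\xi_i$, and radii $\varrho_i$ with $\dist(p_i,\partial U)/\varrho_i\to\infty$.
The associated \emph{blow-up sequence} is
\[
\tilde\phi_i(z,s):=\varrho_i^{-2}\bigl(\phi_i(p_i+\varrho_iz,T_i+\varrho_i^2s)-\varrho_i\,\xi_i\cdot z\bigr)+\hat\theta_is-b_i,
\]
where the constant $b_i$ is chosen so that $\tilde\phi_i(0,-1)=0$.
With $g_i(z):=g(p_i+\varrho_iz)$ we have
\begin{equation}\label{scaled}
\partial_s\tilde\phi_i=\theta(g_i,F_{\tilde\phi_i})
\end{equation}
on balls $B_{R_i}$ with $R_i\to\infty$.
The graph of $D\tilde\phi_i(\cdot,s)$ is obtained from that of $D\phi_i(\cdot,T_i+\varrho_i^2s)$ by subtracting $(p_i,\xi_i)$ and dilating by $\varrho_i^{-1}$.
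Gaussian integrals are unchanged when their centres and scales are transformed in the same way.

Since $U$ is bounded, $\varrho_i\to0$.
We always pass to a subsequence with $p_i\to p_\infty\in\overline U$.
Then $g_i$ converges to the constant matrix $g_\infty:=g(p_\infty)$, locally with all derivatives.

\subsection{Pseudolocality}
We use the following special case of \cite[Theorem 1.1]{Wang}. Here $P_r:=P_r((0,0))$.

\begin{theorem}[Y.~Wang]\label{wang}
Let $G(M,z,s)$ be defined for real symmetric matrices $M$ and $(z,s)\in P_1$.
Suppose that $G$ is nondecreasing in $M$, that $G(0,z,s)=0$, and that on $\{|M|\le2\}$ it is uniformly elliptic and bounded in $C^2$.
Let $\alpha\in(0,1)$. There are $\delta,C>0$, depending only on these bounds, $\alpha$ and the dimension,
such that every solution of $\partial_su=G(D^2u,z,s)$ with $|u|\le\delta$ on $P_1$ satisfies $\|u\|_{C^{2,\alpha}(P_{1/2})}\le C$.
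\end{theorem}

\begin{proposition}\label{pseudo}
Suppose that a blow-up sequence is defined on $B_{R_i}\times[-1,0)$
and that $\tilde\phi_i(\cdot,-1)$ converges locally uniformly to a polynomial $q$ of degree at most two.
Put $\theta_0:=\theta(g_\infty,F_q)$. Then
\[
w_i:=\tilde\phi_i-q-(s+1)\theta_0
\]
and each of its derivatives tend to $0$ uniformly on $B_1\times[-1/2,0)$.
\end{proposition}

\begin{proof}
We first prove uniform convergence. For fixed $R>1$ consider
\[
\beta:=R^{-2}\bigl((n\pi+1)|z|^2+C_1(s+2)\bigr).
\]
Since $|\partial_sw_i|\le n\pi$, for large $i$ we have $|w_i|<\beta$ on the parabolic boundary of $B_R\times[-1,0)$.
At an earliest point where $w_i=\beta$, equation \eqref{scaled} and Lemma \ref{angle} would give
\[
C_1R^{-2}\le\partial_sw_i\le\theta\bigl(g_i,F_q+(n\pi+1)R^{-2}I\bigr)-\theta_0\le C_2R^{-2}+o(1),
\]
where $C_2$ is independent of $R$ and $C_1$. We take $C_1>C_2$, so this is impossible for large $i$.
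The same argument applies to $-w_i$. Thus $|w_i|<\beta$ for large $i$.
Since $R$ is arbitrary, $w_i\to0$ uniformly on $B_2\times[-1,0)$.

Next we construct exact solutions close to $q+(s+1)\theta_0$.
Regard $B_3$ as a subset of a large flat torus.
Using a fixed cut-off function, choose positive matrices $g_i'$ on the torus that equal $g_i$ on $B_2$ and converge smoothly to $g_\infty$.
Consider on the torus the problem
\[
\partial_s\psi_i=\theta(g_i',F_q+F_{\psi_i})-\theta_0,\qquad\psi_i(\cdot,-2)=0,\qquad s\in[-2,0].
\]
With $g_\infty$ in place of $g'_i$ it has the solution $0$, at which the linearization is a heat operator with constant coefficients.
By the implicit function theorem in parabolic H\"older spaces and Schauder estimates,
$\psi_i$ exists for large $i$ and tends to $0$ with all derivatives for $s\in[-1,0]$.

On $B_2\times[-1,0)$ the function $u_i:=w_i-\psi_i$ tends to $0$ uniformly and solves
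\[
\partial_su_i=\theta(g_i,F_q+F_{\psi_i}+F_{u_i})-\theta(g_i,F_q+F_{\psi_i}).
\]
If $D^2u\ge0$, then $F_u\ge0$ and $\tr F_u=\frac14\tr D^2u$.
So by Lemma \ref{angle} the right hand side, viewed as a function of $D^2u_i$, satisfies the hypotheses of Theorem \ref{wang} uniformly in $i$.
We apply that theorem, after a fixed rescaling, on the cylinders $P_{1/2}(Q)$ with $Q\in B_1\times[-1/2,0)$.
This gives uniform $C^{2,\alpha}$ bounds on $P_{1/4}(Q)$, and Schauder estimates bound all derivatives on $P_{1/8}(Q)$.
By interpolation all derivatives of $u_i$ tend to $0$ there, uniformly in $Q$.
\end{proof}

\section{Monotonicity formula}\label{sec:mono}
Let $E$ be a Euclidean space. We refer to \cite{Simon} for varifolds and currents, which here have dimension $m$.
For $Y\in E$, $\tau>0$ and a Radon measure $\mu$ put
\[
\rho_{Y,\tau}(Z):=(4\pi\tau)^{-m/2}\exp\Bigl(-\frac{|Z-Y|^2}{4\tau}\Bigr),\qquad
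\G_{Y,\tau}(\mu):=\int\rho_{Y,\tau}\,d\mu .
\]
A \emph{plane} is an affine subspace of dimension $m$. We write $\mu_\Gamma$ for the area measure of a submanifold $\Gamma$.

\begin{definition}
A \emph{$\kappa$-flow} in an open subset of $E$ is a family $\{\mu_t\}_{t\in[0,\tau]}$ of one of two kinds.
Either it is an integral Brakke flow, and then we put $\beta=0$,
or it consists of the area measures of a smooth proper flow of submanifolds with normal velocity $H+\beta$, where $H$ is the mean curvature vector and $|\beta|\le\kappa$.
\end{definition}

In both cases, every compactly supported $C^2$ function $f\ge0$ satisfies
\begin{equation}\label{brakke}
\int f\,d\mu_{t_2}-\int f\,d\mu_{t_1}\le\int_{t_1}^{t_2}\!\!\int\bigl(\partial_tf+\langle\nabla f-fH,H+\beta\rangle\bigr)\,d\mu_t\,dt .
\end{equation}
The next lemma is the usual localized form of Huisken's formula \cite{Huisken,Ecker}. Put
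\[
\chi_{Y,R}(Z,t):=\Bigl(1-\frac{|Z-Y|^2+(2m+1)t}{R^2}\Bigr)_+^3,\qquad W:=H+\frac{(Z-Y)^\perp}{2(\tau-t)} .
\]

\begin{lemma}\label{mono}
Let $\{\mu_t\}$ be a $\kappa$-flow in a neighbourhood of $\overline{B(Y,R)}$, where $2R\kappa\le1$.
Write $\chi=\exp(-\kappa^2t)\chi_{Y,R}$ and $\rho=\rho_{Y,\tau-t}$.
\begin{itemize}
\item[(i)] The integral $\int\chi\,d\mu_t$ is nonincreasing.
\item[(ii)] For $t_1<t_2<\tau$ we have
\[
\int\chi\rho\,d\mu_{t_2}+\frac12\int_{t_1}^{t_2}\!\!\int|W|^2\chi\rho\,d\mu_t\,dt\le\int\chi\rho\,d\mu_{t_1}.
\]
\item[(iii)] If $Y\in\spt\mu_\tau$, then $\int\chi\rho\,d\mu_t\ge\chi(Y,\tau)$ for all $t<\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Div$ denote the tangential divergence. The convexity of $a\mapsto a_+^3$ and the condition $2R\kappa\le1$ give
\[
\mathcal L\chi:=\partial_t\chi-\Div\nabla\chi+\langle\nabla\chi,\beta\rangle\le-\kappa^2\chi .
\]
We use the first variation formula and the identity $\partial_t\rho+\Div\nabla\rho+|\nabla^\perp\rho|^2/\rho=0$.
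For $f=\chi$ and $f=\chi\rho$, the inner integral in \eqref{brakke} becomes respectively
\[
\int\bigl(\mathcal L\chi-\chi\langle H,H+\beta\rangle\bigr)d\mu_t
\quad\text{and}\quad
\int\rho\bigl(\mathcal L\chi-\chi\langle W,W+\beta\rangle\bigr)d\mu_t .
\]
This proves (i) and (ii). Part (iii) follows from (ii), because the Gaussian density at a point of the support is at least $1$.
This is clear for smooth flows and standard for integral Brakke flows; see \cite{WhiteStrat}.
\end{proof}

The auxiliary flows come from the following theorem \cite[8.1]{Ilmanen}; see also \cite[Theorem 2.1]{Schulze}.

\begin{theorem}[Ilmanen]\label{ilmanen}
Let $J_0$ be a compactly supported integral cycle in $E$.
There are an integral Brakke flow $\{\mu_t\}_{t\ge0}$ and a weakly continuous family of integral cycles $\{J_t\}_{t\ge0}$ starting at $J_0$
such that $\mu_0=\|J_0\|$ and $\|J_t\|\le\mu_t$ for all $t$.
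\end{theorem}

In case (b) of Theorem \ref{main} the given flow can be used directly.
Suppose that $g$ is semi-flat on $U=B\times B'$.
Equip $\overline B\times\{\xi\in\R^n\mid|\xi|\le1\}$ with the metric
\[
\hat g:=4g_{jk}(x)dx^jdx^k+\tfrac14g^{jk}(x)d\xi_jd\xi_k,
\]
and fix by Nash's theorem an isometric embedding $\iota$ of it into a Euclidean space.

\begin{lemma}\label{semiflat}
Let $h$ be graphical, let $\xi_0\in\R^n$, and put $\Phi(x,t):=(x,D_x\phi(x,t)-\xi_0)$.
The area element of $\Phi$ with respect to $\hat g$ is $2^n|\zeta|\sqrt{\det g}\,dx$.
Wherever it is defined, $\iota\circ\Phi$ has normal velocity $H+\beta$ with $|\beta|\le C$, where $C$ depends only on $g$ and $\iota$.
\end{lemma}

\begin{proof}
Since $D_x^2\phi=4F$, the metric induced by $\Phi$ is $G=4\eta$. This gives the area element.
Differentiating \eqref{flow} and using Lemma \ref{angle}, we get $\partial_t\Phi=G^{jk}\partial_j\partial_k\Phi+O(1)$, with an error bounded independently of $F$.
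The term $G^{jk}D^2\iota(\partial_j\Phi,\partial_k\Phi)$ is a trace over a $\hat g$-orthonormal frame, so it is bounded too.
Hence $\partial_t(\iota\circ\Phi)=G^{jk}\partial_j\partial_k(\iota\circ\Phi)+O(1)$.
The normal part of the first term on the right is $H$.
\end{proof}

\section{On self-shrinkers and flatness}\label{sec:shrinker}

\subsection{Rigidity}
\begin{lemma}\label{shrinker}
Let $\mu\neq0$ be an integral varifold in $E$ with $H=-Z^\perp/(2\tau)$ and $\G_{0,\tau}(\mu)\le1$.
Then $\mu=\mu_\Pi$ for a plane $\Pi$ through $0$.
\end{lemma}

\begin{proof}
By scaling we may take $\tau=1$.
Let $Y$ be a point at which $\mu$ has an approximate tangent plane of multiplicity at least $1$. This holds for $\mu$-almost every $Y$.
For $s\in[0,1)$ put $\sigma:=1-s^2$, $N:=Y-sZ$ and
\[
\rho:=\rho_{sY,\sigma}=\sigma^{-m/2}\exp\Bigl(\frac{|Y|^2}{4}-\frac{|N|^2}{4\sigma}\Bigr)\rho_{0,1},\qquad\gamma(s):=\int\rho\,d\mu .
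\]
The second expression for $\rho$ shows that $\gamma$ is continuous on $[0,1)$.
For $s>0$ it also justifies differentiating under the integral and using $\rho N$ in the first variation formula. We have
\begin{gather*}
\partial_s\rho=\frac{\rho}{\sigma}\Bigl(ms+\frac{\langle Z-sY,N\rangle}{2\sigma}\Bigr),\\
\int\rho\Bigl(ms+\frac{\langle(Z-sY)^\top,N\rangle}{2\sigma}\Bigr)d\mu=-\frac12\int\rho\langle Z^\perp,N\rangle\,d\mu .
\end{gather*}
Since $Z-sY-\sigma Z=-sN$, it follows that
\[
\gamma'(s)=-\frac{s}{2\sigma^2}\int|N^\perp|^2\rho\,d\mu\le0 .
\]
Now $\gamma(0)\le1$, while $\liminf_{s\to1}\gamma(s)\ge1$ because $|sY-Y|=o(\sqrt\sigma)$.
Thus $\gamma'\equiv0$. Using two values of $s$, we find $Y^\perp=Z^\perp=0$ at $\mu$-almost every $Z$.
In particular $H=0$.
Finitely many such $Y$ span the linear hull of $\spt\mu$, and all of them lie in almost every tangent plane.
So $\spt\mu$ lies in a plane $\Pi$ through $0$.
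By the constancy theorem $\mu$ is an integer multiple of $\mu_\Pi$, and the multiple must be $1$.
\end{proof}

We say that sets $\Gamma_i\subset E$ \emph{flatten to} a plane $\Pi$
if every limit point of every sequence $Z_i\in\Gamma_i$ lies in $\Pi$.
Equivalently, for each $R$ the distance to $\Pi$ tends to $0$ uniformly on $\Gamma_i\cap B_R$.

\begin{proposition}\label{rigid}
Let $\{\mu_t^i\}_{t\in[0,\tau]}$ be $\kappa_i$-flows in $B_{R_i}$, with $\kappa_i\to0$ and $R_i\to\infty$.
Suppose that $\mu_0^i\to\mu$ as Radon measures, that $Y_i\in\spt\mu^i_\tau$ converge to $Y$, and that $\G_{Y,\tau}(\mu)\le1$.
Then $\mu=\mu_\Pi$ for a plane $\Pi$ through $Y$.
Moreover, for each $t\in(0,\tau]$ the sets $\spt\mu_t^i$ flatten to $\Pi$.
\end{proposition}

\begin{proof}
After translations we may assume $Y_i=Y=0$.
By Lemma \ref{mono}(i), the masses of $\mu^i_t$ on a compact set are bounded uniformly in $t$ and in large $i$.
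By (ii) and (iii) of that lemma, for each compact $K$ and all large $R$,
\[
\limsup_{i\to\infty}\int_0^{\tau/2}\!\!\int_K|W|^2\,d\mu_t^i\,dt\le C_K\bigl(1-\chi_{0,R}(0,\tau)\bigr).
\]
The right hand side tends to $0$ as $R\to\infty$.
By a diagonal argument there are times $t_i\to0$ such that $\mu^i_{t_i}$ is an integral varifold with mean curvature in $L^2_{\rm loc}$
and $\int_K|W|^2d\mu^i_{t_i}\to0$ for every compact $K$.
By Allard's compactness theorem \cite{Allard}, a subsequence of $\mu_{t_i}^i$ converges to an integral varifold $\nu$ with $H=-Z^\perp/(2\tau)$.
Lemma \ref{mono}(iii), with $i\to\infty$ and then $R\to\infty$, gives $\G_{0,\tau}(\nu)\ge1$.

For $0\le f\in C_c^2(E)$ the quotient $|\nabla f|^2/f$ is bounded.
So \eqref{brakke} gives $\int f\,d\mu^i_{t_i}\le\int f\,d\mu_0^i+C_ft_i$, and hence $\nu\le\mu$.
Since $\G_{0,\tau}(\mu)\le1$, we conclude that $\nu=\mu$. Lemma \ref{shrinker} now gives $\mu=\mu_\Pi$.

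Finally, let $Z$ be a limit point of $Z_i\in\spt\mu_t^i$.
Lemma \ref{mono}(iii) with centre $(Z_i,t)$ gives in the limit
\[
1\le\G_{Z,t}(\mu_\Pi)=\exp\bigl(-\dist(Z,\Pi)^2/4t\bigr).
\]
Thus $Z\in\Pi$.
\end{proof}

\subsection{Application to a single time slice}
In this subsection $m\ge2$ and $\dim E=2m$.
We denote by $\Gamma_i$ smooth oriented $m$-manifolds without boundary, properly embedded in balls $B_{R_i}$ with $R_i\to\infty$.

A \emph{disc} is a closed round ball $\Delta$ in a plane.
Let $J$ be an integral current that has no boundary near $\Delta$ and whose support avoids $\partial\Delta$.
Restrict $J$ to the product of $\Delta$ with a small ball normal to $\Delta$, and project onto that ball.
By the constancy theorem the result is an integer multiple of the ball.
This integer is the intersection number $J\cdot\Delta$.
It vanishes if $\spt J$ misses $\Delta$.
It is continuous under weak convergence of such currents, provided their supports stay a fixed distance from $\partial\Delta$.

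\begin{lemma}\label{link}
Suppose that $\mu_{\Gamma_i}\to\mu$ and that discs $\Delta_i$ of a fixed radius converge to $\Delta$,
with $\dist(\Gamma_i,\partial\Delta_i)\ge d$ and $\Gamma_i\cdot\Delta_i\ne0$.
Let $0<\tau<d^2/(2m+1)$, and suppose that $\G_{Y,\tau}(\mu)\le1$ for all $Y\in\Delta$.
Then $\mu=\mu_\Pi$ for a plane $\Pi$ that meets $\Delta$.
\end{lemma}

\begin{proof}
Choose a sphere about $0$, of radius between $R_i/2$ and $R_i$, that is transverse to $\Gamma_i$.
Its intersection with $\Gamma_i$ bounds an integral current in the sphere, since $H_{m-1}(S^{2m-1})=0$.
Hence there is a compactly supported integral cycle $J_0^i$ that agrees with $\Gamma_i$ in $B_{R_i/2}$.
Let $\mu_t^i$ and $J_t^i$ be given by Theorem \ref{ilmanen}.

Apply Lemma \ref{mono}(i) with $R=d$ and centres on $\partial\Delta_i$.
For large $i$ and $t\le\tau$, it shows that $\spt\mu_t^i$ stays at distance at least $(d^2-(2m+1)\tau)^{1/2}$ from $\partial\Delta_i$.
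So the integer $J_t^i\cdot\Delta_i$ is continuous in $t\in[0,\tau]$, and therefore nonzero at $t=\tau$.
Thus there is $Y_i\in\Delta_i\cap\spt\mu_\tau^i$.
Apply Proposition \ref{rigid} along a subsequence on which $Y_i$ converges.
\end{proof}

\begin{proposition}\label{flat}
Suppose that all $\Gamma_i$ meet a fixed ball and that, for every $R$,
\begin{equation}\label{entropy}
\limsup_{i\to\infty}\ \sup_{|Y|\le R,\ 0<\tau\le1}\ \int_{B(Y,R\sqrt\tau)}\rho_{Y,\tau}\,d\mu_{\Gamma_i}\le1 .
\end{equation}
Then a subsequence of $\Gamma_i$ flattens to a plane.
\end{proposition}

\begin{proof}
Say that $\Gamma_i$ is \emph{linked} at $(Z,s)$ if some disc $\Delta$ with centre $Z$ and radius $s$ satisfies
$\dist(\Gamma_i,\partial\Delta)\ge s/2$ and $\Gamma_i\cdot\Delta\ne0$.
For $Z\in\Gamma_i$ let $\sigma_i(Z)$ be the largest $\sigma\le1$ such that $\Gamma_i$ is linked at $(Z,s)$ for all $s<\sigma$.
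Small normal discs show that each $\sigma_i$ has a positive lower bound on every compact subset of $\Gamma_i$.

\emph{Step 1.} Suppose first that
\begin{equation}\label{linked}
\liminf_{i\to\infty}\ \inf_{\Gamma_i\cap B_R}\sigma_i>0\qquad\text{for every }R.
\end{equation}
By \eqref{entropy} the areas are locally bounded.
So along a subsequence $\mu_{\Gamma_i}\to\mu$, and $\Gamma_i$ converges to a locally integral cycle $J$.
Moreover $\G_{Y,\tau}(\mu)\le1$ for all $Y\in E$ and $\tau\le1$.

Let $Z$ be a limit point of $Z_i\in\Gamma_i$; at least one such point exists.
For each small $s$, along a further subsequence $Z_i\to Z$, the manifolds $\Gamma_i$ are linked at $(Z_i,s)$, and the corresponding discs converge to a disc $\Delta$.
Lemma \ref{link} shows that $\mu=\mu_\Pi$ for a plane $\Pi$ with $\dist(Z,\Pi)\le s$.
The plane is determined by $\mu$, and $s$ is arbitrarily small, so $Z\in\Pi$.
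Thus $\Gamma_i$ flatten to $\Pi$.
Also $J\cdot\Delta\ne0$, so by the constancy theorem $J$ is a nonzero multiple of $\Pi$.

\emph{Step 2.} We prove \eqref{linked}. If it fails for some $R$, then along a subsequence the finite numbers
\[
M_i:=\sup_{Z\in\Gamma_i\cap B_{R+1}}\frac{R+1-|Z|}{\sigma_i(Z)}
\]
tend to infinity. Choose $Z_i$ at which the quotient is at least $M_i/2$, and put $s_i:=\sigma_i(Z_i)$.
Then $s_i\to0$. Also $\sigma_i(Z)\ge s_i/4$ whenever $|Z-Z_i|\le(R+1-|Z_i|)/2$, and this radius is at least $M_is_i/4$.

Therefore $\Gamma_i':=s_i^{-1}(\Gamma_i-Z_i)$ satisfies both \eqref{entropy} and \eqref{linked}, and contains $0$.
By Step 1, a subsequence flattens to a plane $\Pi$ through $0$ and converges as currents to a nonzero multiple of $\Pi$.
Discs centred at $0$ and normal to $\Pi$ then show that, for large $i$, the manifold $\Gamma_i'$ is linked at $(0,s)$ for all $s\in[1/2,2]$.
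Hence $\sigma_i(Z_i)\ge2s_i$, a contradiction.
\end{proof}

\section{$\varepsilon$-regularity theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails.
Then there are flows $h_i$ with potentials $\phi_i$, points $Q_i=(p_i,T_i)$ and radii $r_i$
that satisfy the hypotheses with $\varepsilon=1/i$, but for which the statement
\begin{equation}\label{goal}
|D^2\phi_i|\le A+1\quad\text{and}\quad[\phi_i]_{\ell,r_i/i}\le1\qquad\text{on }P_{r_i/(2i)}(Q_i)
\end{equation}
is false. We may assume that the same alternative, (a) or (b), holds for all $i$.

For $0<\varrho<r_i$ define the slope
\[
a_i(\varrho):=\varrho^{-1}\max_{|z-p_i|\le\varrho}\bigl|D\phi_i(z,T_i-\varrho^2)-D\phi_i(Q_i)\bigr| .
\]
This function is continuous and tends to $|D^2\phi_i(Q_i)|\le A$ as $\varrho\to0$.
Let $\varrho_i$ be the largest number in $(0,r_i/i]$ such that $a_i\le A+1$ on $(0,\varrho_i]$. Then
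\begin{equation}\label{dichotomy}
\varrho_i=r_i/i\qquad\text{or}\qquad a_i(\varrho_i)=A+1 .
\end{equation}
Form the blow-up sequence $\tilde\phi_i$ with these radii and with $\xi_i=D\phi_i(Q_i)$.
It is defined on $B_i\times(-i^2,0]$. With $f_i:=D\tilde\phi_i(\cdot,-1)$ we have
\begin{equation}\label{normal}
D\tilde\phi_i(0,0)=0,\qquad|D^2\tilde\phi_i(0,0)|\le A,\qquad\max_{\overline B_1}|f_i|=a_i(\varrho_i)\le A+1 .
\end{equation}
Let $\Gamma_i$ be the graph of $f_i$ in $E:=(\R^{2n}\times\R^{2n},|\cdot|_{p_\infty})$.

\begin{claim}\label{claim1}
A subsequence of $\Gamma_i$ flattens to an affine subspace $\Pi$ of dimension $2n$.
\end{claim}

Assume (a). Let $Y=(z,\xi)$ range over a bounded set and let $0<\tau\le1$.
We use the hypothesis with $t=T_i-\varrho_i^2$ and $Q'=(p_i+\varrho_iz,\,t+\varrho_i^2\tau)$.
It says that the Gaussian integral of $\Gamma_i$ with centre $Y$ and scale $\tau$, computed with $|\cdot|_{p_i+\varrho_iz}$, is at most $1+1/i$.
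On $B(Y,R\sqrt\tau)$, replacing this norm by $|\cdot|_{p_\infty}$ changes the weight and the area element by factors $1+o(1)$, uniformly in $Y$ and $\tau$.
So \eqref{entropy} holds with $m=2n$, and Proposition \ref{flat} proves the claim.

Assume (b). Let $\Sigma^i_s\subset\R^n\times\R^n$ be the graph of $D_x\tilde\phi_i(\cdot,s)$.
Put $o_i:=(\operatorname{Re}p_i,0)$ and $\iota_i(Z):=\varrho_i^{-1}(\iota(o_i+\varrho_iZ)-\iota(o_i))$.
The maps $\iota_i$ are uniformly bi-Lipschitz, their domains exhaust $\R^n\times\R^n$,
and they converge locally smoothly to a linear map that is isometric for $|\cdot|_{p_\infty}$.
By Lemma \ref{semiflat}, the images $\iota_i(\Sigma_s^i)$, $s\in[-2,0]$, form $C\varrho_i$-flows in balls whose radii tend to infinity.
They contain $0$ at $s=0$.

We compare \eqref{HYdensity} at $t=T_i-2\varrho_i^2$ with the area element in Lemma \ref{semiflat}.
On bounded sets in the rescaled variables, the cut-off equals $1$ for large $i$, and $g_i\to g_\infty$.
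Hence the areas of $\iota_i(\Sigma^i_{-2})$ are locally bounded, and a subsequential limit $\mu$ of the area measures has $\G_{0,2}(\mu)\le1$, with $m=n$.
By Proposition \ref{rigid}, the sets $\iota_i(\Sigma^i_{-1})$ flatten to the $n$-plane $\spt\mu$, which lies in the image of $\lim\iota_i$.
So $\Sigma^i_{-1}$ flatten to an $n$-plane.
Since $\Gamma_i$ lies in the product of $\Sigma^i_{-1}$ with the $y$-plane, Claim \ref{claim1} follows.

\begin{claim}\label{claim2}
The functions $\tilde\phi_i(\cdot,-1)$ converge in $C^1_{\rm loc}(\R^{2n})$ to a polynomial $q$ of degree at most two.
\end{claim}

By \eqref{normal}, $\Pi$ contains a point over every $z\in B_1$. So $\Pi$ is the graph of an affine map $f$, and $f_i(0)\to f(0)$.
Fix $R$ and $\delta\in(0,1)$. By Claim \ref{claim1}, for large $i$ the continuous function $|f_i-f|$ does not take the value $\delta$ on $B_R$.
It is less than $\delta$ at the origin, hence on all of $B_R$.
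Thus $f_i\to f$ locally uniformly. Since $\tilde\phi_i(0,-1)=0$, Claim \ref{claim2} follows.

We now apply Proposition \ref{pseudo}. By continuity its conclusion extends to $s=0$.
So \eqref{normal} gives $Dq(0)=0$ and $|D^2q|\le A$. Consequently
\[
a_i(\varrho_i)\to\max_{\overline B_1}|Dq|=|D^2q|\le A .
\]
By \eqref{dichotomy}, $\varrho_i=r_i/i$ for large $i$.
Proposition \ref{pseudo} also gives $|D^2\tilde\phi_i|\le A+1$ and $[\tilde\phi_i]_{\ell,1}\le1$ on $P_{1/2}$ for large $i$.
This is \eqref{goal}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onescale}]
Suppose that there are counterexamples with $\varepsilon=1/i$.
Form the blow-up sequence with $\varrho_i=r_i$ and $\xi_i=D\phi_i(p_i,T_i-r_i^2)$, on $B_i\times[-1,0)$.
Define $f_i$, $\Gamma_i$ and $E$ as above, and let $m=2n$. Then
\begin{equation}\label{growth}
|f_i(z)|\le A(1+|z|).
\end{equation}
The density bound gives local area bounds.
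Along a subsequence $\mu_{\Gamma_i}\to\mu$, where $\G_{(0,\xi),1}(\mu)\le1$ for every $\xi$.

Let $\Delta$ be a disc centred at the origin in $\{0\}\times\R^{2n}$.
If its radius is large enough, \eqref{growth} gives $\dist(\Gamma_i,\partial\Delta)^2\ge2m+2$ and $\Gamma_i\cdot\Delta=\pm1$.
By Lemma \ref{link} with $\tau=1$, we have $\mu=\mu_\Pi$ for a plane $\Pi$.

Fix $R,\delta>0$ and consider the set of $z\in B_R$ with $\dist((z,f_i(z)),\Pi)\ge\delta$.
By \eqref{growth}, the part of $\Gamma_i$ over this set lies in a fixed compact set disjoint from $\Pi$.
Its area therefore tends to $0$, and so does the measure of the set itself.
It follows that $\Pi$ is the graph of an affine map $f$ and that $f_i\to f$ locally in measure.
Together with \eqref{growth}, this shows that $\tilde\phi_i(\cdot,-1)$ converges locally uniformly to a polynomial $q$ with $Dq=f$ and $|D^2q|\le A$.
By Proposition \ref{pseudo} the conclusion of the theorem holds for large $i$, a contradiction.
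\end{proof}

The extension criterion at the end of \cite{HY} involves the densities at all nearby points and all small scales.
Theorem \ref{onescale} gives a criterion at one point, along one sequence of scales.

\begin{corollary}
Suppose that $T<\infty$ and $|D^2\phi|\le A$ on $V$. Let $p\in U$ and let $\varepsilon$ be as in Theorem \ref{onescale}.
Then $h_t$ converges smoothly near $p$ as $t\to T$ if and only if
\[
\liminf_{t\to T}\Theta(h,(p,T),t)<1+\varepsilon .
\]
\end{corollary}

\begin{proof}
If the inequality holds, Theorem \ref{onescale} applies at some $t$ close to $T$, and Schauder estimates bound all derivatives near $(p,T)$.
Conversely, suppose that $h_t$ converges smoothly near $p$.
Then the graphs $(T-t)^{-1/2}(\Gamma_t-(p,D\phi(p,t)))$ have slope at most $A$ and converge locally smoothly to a plane.
By dominated convergence, their Gaussian integrals with centres $(0,\xi_t)$ have upper limit at most $1$, whether $\xi_t$ converges or tends to infinity.
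Hence $\limsup_{t\to T}\Theta(h,(p,T),t)\le1$.
\end{proof}

\section{The frame-independent theorem}\label{sec:intrinsic}
In this section $C$ denotes constants that depend only on $g$, $U$ and $A$, unless a subscript indicates otherwise.
The norms $|\cdot|_p$ on forms are uniformly equivalent to the Euclidean norm, which we use except in the next proof.
Note that $|F-F_0|\le|\ch F-\ch F_0|$ and that $\ch$ is Lipschitz on bounded sets.

\begin{lemma}\label{osc}
If $\Xi(h,S)\le1+\varepsilon$ and $\fint_S|\ch F|\le\Lambda$, then
\[
\fint_S\Bigl|\ch F-\fint_S\ch F\Bigr|\le C_\Lambda\sqrt\varepsilon .
\]
\end{lemma}

\begin{proof}
We may work with the norm that defines $\Xi$. Put $v:=\ch F$, $\bar v:=\fint_Sv$ and $\nu:=\bar v/|\bar v|$. Then
\[
\fint_S|v|\,\Bigl|\frac v{|v|}-\nu\Bigr|^2=2\Bigl(\fint_S|v|-|\bar v|\Bigr)\le2\varepsilon\Lambda .
\]
By the Cauchy--Schwarz inequality, $\fint_S\bigl|v-|v|\nu\bigr|\le\sqrt{2\varepsilon}\,\Lambda$.
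The forms $v$ and $\bar v$ both have degree zero part $1$, so the degree zero part of $v-|v|\nu$ is $1-|v|/|\bar v|$.
The lemma now follows from the identity $v-\bar v=(v-|v|\nu)-(1-|v|/|\bar v|)\bar v$.
\end{proof}

Let $\Psi(a):=a^2/(1+a)$. This function is convex and increasing for $a\ge0$, and lies between $\frac12\min(a^2,a)$ and $\min(a^2,a)$.
For a cube $S$ of side $s$ and a constant Hermitian matrix $F_0$, define the excess
\[
\E(S,F_0):=s+\fint_S\Psi\bigl(|\ch F-\ch F_0|\bigr).
\]
If $\E(S,F_0)\le1$, Jensen's inequality gives
\begin{equation}\label{jensen}
\fint_S|\ch F-\ch F_0|\le2\sqrt{\E(S,F_0)} .
\end{equation}

\begin{proposition}\label{decay}
There are $\lambda,\E_0,\varepsilon\in(0,1/2)$ and $C_0>0$ with the following property.
Suppose that $\Xi\le1+\varepsilon$ on all cubes contained in $S=S_s(Q)$, that $|F_0|\le A+2$, and that $\E:=\E(S,F_0)\le\E_0$.
Then there is a Hermitian matrix $F_1$ with
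\[
|F_1-F_0|\le C_0\sqrt\E,\qquad\E(S_{\lambda s}(Q),F_1)\le\E/4 .
\]
\end{proposition}

\begin{proof}
Rescale parabolically so that $S$ becomes the unit cube $S_1:=S_1((0,0))$.
This does not change the values of $F$ or of $\Xi$. The rescaled metric satisfies $|g-g(0)|\le Cs$.
Put $f:=|\ch F-\ch F_0|$.
Let $\delta\in(0,1)$ be a parameter. We take $\E_0\le\delta^2$ and $\varepsilon$ small in terms of $\delta$.
The constants $C$ do not depend on $\delta$ or $\lambda$.

\emph{Step 1.} We show that
\begin{equation}\label{tail}
\int_{\{f>\delta\}}f\le\delta^2\E .
\end{equation}
Put $\delta':=2^{-2n-3}\delta$. By \eqref{jensen} we may assume $\int_{S_1}f\le\delta'$.
Repeatedly divide each cube into $2^{2n+2}$ cubes of half the side, and let $S^j$ be the maximal cubes on which the mean of $f$ exceeds $\delta'$.
Then $\fint_{S^j}f\le\delta/2$, and $f\le\delta'$ almost everywhere outside $\bigcup S^j$.
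By Jensen's inequality $\sum|S^j|\le\E/\Psi(\delta')$.
On $S^j\cap\{f>\delta\}$ we have $f\le2|\ch F-\fint_{S^j}\ch F|$.
Since $\fint_{S^j}|\ch F|\le C$, Lemma \ref{osc} gives
\[
\int_{\{f>\delta\}}f\le C\sqrt\varepsilon\sum|S^j|\le C\sqrt\varepsilon\,\delta^{-2}\E .
\]
This proves \eqref{tail} for small $\varepsilon$.

\emph{Step 2.} We compare with the linearized equation.
Let $\eta_0$ be the induced metric of $(g(0),F_0)$, and put $\mathcal Lu:=\partial_tu-\tr(\eta_0^{-1}F_u)$.
Subtracting a quadratic polynomial and a multiple of $t$ from $\phi$, we obtain $u$ with $F_u=F-F_0$ and
\[
\mathcal Lu=N:=\theta(g,F)-\theta(g(0),F_0)-\tr\bigl(\eta_0^{-1}(F-F_0)\bigr).
\]
By Lemma \ref{angle}, $|N|\le C(\min(f^2,f)+s)$.
Let $N_1$ and $N_2$ be the restrictions of $N$ to $S_1\cap\{f\le\delta\}$ and $S_1\cap\{f>\delta\}$, extended by zero.
From $s\le\E\le\delta^2$ and \eqref{tail} we get
\[
\|N_1\|_{L^2}^2+\|N_2\|_{L^1}\le C\delta^2\E .
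\]
Let $w_k$ be the convolution of $N_k$ with the fundamental solution of $\mathcal L$, and put $w:=w_1+w_2$.
The parabolic Calder\'on--Zygmund estimates give $\|D^2w_1\|^2_{L^2}\le C\delta^2\E$ and $|\{|D^2w_2|>a\}|\le C\delta^2\E/a$ for all $a>0$.
Integrating the second bound against $2a\,da$ over $(0,1)$, we obtain
\begin{equation}\label{CZ}
\int_{S_1}\min(|F_w|^2,1)\le C\delta^2\E .
\end{equation}

The Hermitian matrix function $G:=F-F_0-F_w$ solves $\mathcal LG=0$ in $S_1$.
On $S_{1/2}$, the function $G$ and its derivatives are integrals of $G$ against smooth kernels that vanish near the parabolic boundary of $S_1$.
Integrating by parts in space in the term $F_w$, we find
\[
\sup_{S_{1/2}}\bigl(|G|+|DG|+|\partial_tG|\bigr)\le C\bigl(\|f\|_{L^1(S_1)}+\|w\|_{L^1(S_1)}\bigr)\le C_0\sqrt\E .
\]
Here we used \eqref{jensen} and $\|w\|_{L^1(S_1)}\le\|N\|_{L^1(S_1)}$.

\emph{Step 3.} Put $F_1:=F_0+G(0,0)$. If $\E_0$ is small, then $|\ch F_1-\ch F_0|\le\delta$.
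On $\{f>\delta\}$ we thus have $|\ch F-\ch F_1|\le2f$.
On $S_\lambda\cap\{f\le\delta\}$ we have $|F-F_1|\le2$, and hence
\[
|\ch F-\ch F_1|\le C|F-F_1|\le C\min(|F_w|,1)+C\lambda\sqrt\E .
\]
By \eqref{tail} and \eqref{CZ},
\[
\E(S_{\lambda s}(Q),F_1)\le\bigl(\lambda+C\lambda^2+C\lambda^{-2n-2}\delta^2\bigr)\E .
\]
We choose first $\lambda$, then $\delta$, and finally $\E_0$ and $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intrinsic}]
Fix $\E_1\le\E_0$ with $2C_0\sqrt{\E_1}\le1$.
Suppose that $S_s(Q')\subset P_r(Q)$, that $|F_0|\le A+1$, and that $\E:=\E(S_s(Q'),F_0)\le\E_1$.
Iterating Proposition \ref{decay}, we get matrices $F_j$ with
\[
|F_{j+1}-F_j|\le2^{-j}C_0\sqrt\E,\qquad|F_j|\le A+2,\qquad\E(S_{\lambda^js}(Q'),F_j)\le4^{-j}\E .
\]
Since $F$ is continuous, $F_j\to F(Q')$. Define $\gamma\in(0,1)$ by $\lambda^\gamma=1/2$. Then
\begin{equation}\label{campanato}
|F(Q')-F_0|\le2C_0\sqrt\E,\qquad\fint_{S_\varrho(Q')}|F-F(Q')|\le C(\varrho/s)^\gamma\quad(\varrho\le s).
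\end{equation}

Put $\E_2:=2^{-2n-2}\E_1$ and $s_0:=c_1r$, where $c_1$ is small enough that $S_{s_0}(Q)\subset P_r(Q)$.
We claim that, if $c_1$ and $\varepsilon$ are small,
\begin{equation}\label{start}
\E(S_s(Q),F(Q))<\E_2\qquad\text{for all }s\le s_0 .
\end{equation}
The left hand side is continuous in $s$ and tends to $0$ with $s$.
So if \eqref{start} fails, equality holds for some $s\le s_0$.
By \eqref{jensen}, the mean of $|\ch F-\ch F(Q)|$ on $S_s(Q)$ is then at most $1/2$, and Lemma \ref{osc} applies on this cube.
It yields a value $F^*$ of $F$ such that $\ch F^*$ is within $C\sqrt\varepsilon$ of the mean of $\ch F$.
Hence $|F^*|\le A+1$ and $\fint_{S_s(Q)}|\ch F-\ch F^*|\le C\sqrt\varepsilon$.
As $s\le c_1\operatorname{diam}U$, we can use \eqref{campanato} with $F_0=F^*$. It gives $|F(Q)-F^*|\le C(c_1+\sqrt\varepsilon)^{1/2}$. Therefore
\[
\E_2=\E(S_s(Q),F(Q))\le C(c_1+\sqrt\varepsilon)^{1/2},
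\]
which is false for small $c_1$ and $\varepsilon$. This proves \eqref{start}.

For $Q'\in S_{s_0/2}(Q)$ we have $S_{s_0/2}(Q')\subset S_{s_0}(Q)$, and so $\E(S_{s_0/2}(Q'),F(Q))\le\E_1$.
By \eqref{campanato}, $|F|\le A+1$ on $S_{s_0/2}(Q)$.
Rescale so that $s_0=1$. By the second part of \eqref{campanato} and Campanato's criterion, $F$ is bounded in the parabolic space $C^\gamma$ on $P_{1/4}(Q)$.

It remains to choose a good potential.
By the Poincar\'e lemma and the $L^2$ estimate for $\bar\partial$ on a ball, a bounded closed real $(1,1)$-form has a potential whose $L^2$ norm is controlled by its supremum.
So after adding to $\phi$ a time-independent pluriharmonic function and $\hat\theta t$, we may assume that $\phi$ is bounded in $L^2$ at the initial time of $P_{1/4}(Q)$ and that $\partial_t\phi=\theta$.
Then $\phi$ is bounded in $L^2(P_{1/4}(Q))$, and $\partial_t\phi-\frac14\Delta\phi=\theta-\tr F$ is bounded in $C^\gamma$.
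Schauder estimates give a $C^{2,\gamma}$ bound on a smaller cylinder.
Differentiating \eqref{flow} then gives bounds for all higher derivatives on $P_{1/8}(Q)$.
The theorem follows with $c=c_1/8$.
\end{proof}

\begin{corollary}
Let $T<\infty$ and $p\in U$, and suppose that $\Xi(h,S)\to1$ as the cube $S\subset V$ shrinks to $(p,T)$.
Then either $h_t$ converges smoothly near $p$ as $t\to T$, or $|F(Q)|\to\infty$ along every sequence $Q\to(p,T)$.
\end{corollary}

\begin{proof}
If $Q_j\to(p,T)$ and $|F(Q_j)|\le A$, then Theorem \ref{intrinsic} applies at $Q_j$ for large $j$, with a fixed radius $r$.
The cylinders $P_{cr}(Q_j)$ cover a neighbourhood of $(p,T)$ in $V$.
There all derivatives of $F$, and hence of $\partial_t\phi$, are bounded.
\end{proof}

\section{Examples}\label{sec:examples}
Both examples have $n=1$ and $g=1$.
We use the following observation. If a submanifold is a graph over part of a plane, with area element at most $1+\delta$, then all its Gaussian integrals are at most $1+\delta$.

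\begin{example}
Let $X=U=(-1,1)^2$ and $0<b<1/2$. On the trivial bundle put
\[
\phi:=t\Bigl(\frac\pi2-b(2-x)\Bigr)+\psi(x),\qquad\psi''(x)=4\cot\bigl(b(2-x)\bigr).
\]
Then $F=\cot(b(2-x))$ and $\partial_t\phi=\arctan F$. So $\phi$ is a graphical solution of \eqref{flow}; it corresponds to a piece of the grim reaper.
Since $F\ge\cot3b$, the surface $\Gamma_t$ is a graph over part of the $(y,\xi_1)$-plane with area element at most $1/\cos3b$.
Hence $\Theta$ and $\bar\Theta$ are at most $1/\cos3b$ at all points and scales.
The same holds for $\Xi$, because $|\ch F|=\sqrt{1+F^2}\le F/\cos3b$.
As $b\to0$ these bounds tend to $1$, while $\partial_xF=b/\sin^22b\to\infty$ at $x=0$.
Thus the derivative estimates in Theorems \ref{main}, \ref{onescale} and \ref{intrinsic} all fail if the hypothesis involving $A$ is dropped.
\end{example}

\begin{example}
Let $X$ be the square torus of area $\pi$ and let $U=B(0,1/2)$.
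Let $L$ have degree $M\ge2$, with a metric $h_*$ of constant curvature $F=M$.
Choose smooth functions $\delta_i\ge0$ of integral $1$, and solve $\frac14\Delta u_i=(\pi\delta_i-1)/i$.
The Green function is unbounded, so by concentrating $\delta_i$ at $0$ we can arrange $\fint_Xu_i-u_i(0)\ge i$.

Let $h_i=\exp(-u_i(\cdot,t))h_*$ be the flow with this initial value.
Its angle solves $\partial_t\theta=\frac14\cos^2\theta\,\Delta\theta$.
By the maximum principle this equation stays uniformly parabolic, so the flow exists for all time, and $F\ge M-1/i$.
Also $\int_X(F-M+1/i)=\pi/i$. Hence $F\to M$ in $L^1(X)$ as $i\to\infty$, uniformly in time.

On the other hand, $|\theta|<\pi/2$ gives $\fint_Xu_i(\cdot,1)-u_i(0,1)\ge i-\pi$.
The Green function with pole $0$ is integrable, and it is bounded outside any neighbourhood of $0$.
So Green's formula shows that the supremum of $F(\cdot,1)$ over each such neighbourhood tends to infinity.
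Thus there are points $p_i,p_i'\to0$ with
\[
|F(p_i,1)|\le M+1,\qquad F(p_i',1)\to\infty .
\]
In particular there is no uniform curvature bound on $P_c((p_i,1))$ for any $c>0$. We draw three conclusions.
\begin{itemize}
\item[(i)] For each $\sigma>0$ we have $\Xi(h_i,S)\to1$ uniformly over cubes of side at least $\sigma$.
So Theorem \ref{intrinsic} is false if its hypothesis is imposed only above a fixed scale.
\item[(ii)] On all cubes, $\Xi(h_i,S)\le(1+(M-1)^{-2})^{1/2}$.
So the constant $\varepsilon$ of Theorem \ref{intrinsic} is necessarily $O(A^{-2})$ as $A\to\infty$.
Moreover, the length of $DF$ in the induced metric is $|DF|(1+F^2)^{-3/2}=|D\sin\theta|$, and this is unbounded between $p_i$ and $p_i'$.
Therefore the literal analogue of White's estimate, in which $\Xi\le1+\varepsilon$ for a universal $\varepsilon$ would bound $|\nabla F|_\eta$, is also false.
\item[(iii)] Replacing the frame $e$ by $\exp(-Nz^2)e$ adds $2N\operatorname{Re}z^2$ to $\phi$ and does not change $F$.
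For fixed $i$ and large $N$, each $\Gamma_t$ with $t\le1$ is a graph of slope $O(1/N)$ over part of the $\xi$-plane, so $\Theta\le1+1/i$.
Hence in Theorem \ref{main}(a), where the frame is arbitrary, $|D^2\phi(Q)|$ cannot be replaced by $|F(Q)|$.
\end{itemize}
\end{example}

\end{document}
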